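\documentclass[11pt]{llncs}

\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cls}[1]{\mathsf{#1}}

\title{Exact elimination of measurements from space-bounded quantum computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
We prove that intermediate measurements can be removed from space-bounded quantum computation without any approximation error. Given a circuit with measurements and resets that has $w$ qubits and $T$ operations, and any $\epsilon=2^{-j}$, we construct a unitary circuit on $O(w+\log(T/\epsilon))$ qubits, over the same gate set, which implements exactly the original channel followed by depolarizing noise of strength $\epsilon$. For decision problems, this lets us turn an acceptance probability $p$ into exactly $3p^2-2p^3$. Exact quantum logarithmic space therefore equals its unitary version; such equalities were previously known for bounded and one-sided error. We also show that logarithmic-space quantum verifiers with perfect completeness gain nothing from their witnesses, which answers a question of Fefferman and Remscrim.
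\end{abstract}

%-----------------------------------------------------------------------------%
\section{Introduction}
%-----------------------------------------------------------------------------%

The usual way of postponing the measurements of a quantum computation \cite{AKN98} spends a fresh qubit on each of them. It is therefore useless for machines with small space bounds, and the theory of such machines, begun by Watrous \cite{Wa99,Wa03}, has had to distinguish general computations from unitary ones. Building on space-efficient algorithms for matrix inversion \cite{TS13,FL18}, Fefferman and Remscrim \cite{FR21} proved that the distinction disappears under bounded error: $\cls{BQL}=\cls{BQ_UL}$. Girish, Raz and Zhan \cite{GRZ21} independently obtained such a simulation for unital computations. Tani \cite{Ta22} treated computations with postselection, and Metger and Yuen \cite{MY23} constructed approximate purifications of states in polynomial space.

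An approximate simulation need not preserve the probabilities $0$ and $1$. Fefferman and Remscrim \cite[Open Problem~1]{FR21} accordingly asked two questions about one-sided error: whether $\cls{RQL}=\cls{RQ_UL}$, and whether $\cls{RQL}=\cls{coQ_UMAL_1}$. Here $\cls{Q_UMAL_1}$ is the class of problems that have unitary logarithmic-space verifiers with perfect completeness. Tupker \cite{Tu26} recently answered the first question affirmatively, by a simulation which keeps a zero probability at zero and keeps a constant probability large. Tupker also removed the measurements from verifiers with perfect completeness, while retaining their witnesses, so the second question remained. So did the case of exact computation, where both $0$ and $1$ must survive. Only the trivial containment $\cls{EQ_UL}\subseteq\cls{EQL}$ between the two exact classes is recorded in \cite{Tu26}. Running one-sided simulations for a problem and for its complement does not give the converse, since both may fail to answer.

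In this paper, we settle both matters. Our main result concerns channels, and not just acceptance probabilities. If a general circuit $\mathcal{C}$ is mixed with an arbitrarily small, known amount of depolarizing noise, then the resulting channel can be implemented \emph{exactly} by a unitary circuit. The number of qubits is linear in the original number and in the logarithms of the circuit size and of the inverse noise rate. Because the noise is known, we can compensate for it in decision problems, obtaining a unitary circuit whose acceptance probability is precisely that of a majority vote among three runs of $\mathcal{C}$. This yields $\cls{EQL}=\cls{EQ_UL}$, as well as the bounded-error and one-sided equalities above, without using them. We then show that $\cls{QMAL_1}=\cls{coRQ_UL}$, which answers the second question of \cite{FR21}.

We combine two imperfect simulations. The first embeds each step of the computation in a unitary matrix, at a fixed loss of amplitude per step, as Yakary{\i}lmaz and Say \cite{YS10} do for automata. It is exact, but its signal is exponentially weak. The second solves a linear system, as in \cite{FR21}, and gives a strong but approximate signal. We use the first to cancel the error of the second. For this to work, the error has to be multiplied by a large factor inside a unitary circuit, and the standard tools for doing so \cite{GSLW19} are themselves approximate. The main new step is an exact amplification of the error, which is made possible by a sum-of-squares identity expressing the positivity of the simulated channels.

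Section 2 fixes the model and collects standard facts on encoding matrices in circuits. The amplification lemmata are proved in Section 3, and the main result in Section 4. Section 5 deals with verifiers, and Section 6 lists some remaining questions.

%-----------------------------------------------------------------------------%
\section{Preliminaries}
%-----------------------------------------------------------------------------%

\subsection{Definitions}

We fix a finite set $\mathcal{G}$ of unitary gates which contains NOT, CNOT, Toffoli and the Hadamard gate $H$, and is closed under adjoints. It is enough that these gates can be implemented exactly, so the Clifford+$T$ gate set is covered. Nothing is assumed about the entries of the other gates. All circuits and classes refer to this same set.

A \emph{general circuit} on $w$ qubits is a sequence of $T\ge1$ operations, each of which is
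\begin{enumerate}
\item a gate from $\mathcal{G}$,
\item a measurement of one qubit in the computational basis, the outcome being left in that qubit, or
\item a reset of one qubit to $\ket{0}$.
\end{enumerate}
We use the same symbol for a circuit and for its channel. Classically controlled machines fit this model exactly. Their classical configuration can be kept in qubits and updated with NOT gates, Toffoli gates and resets. A gate can be applied conditionally by conditionally swapping its targets into and out of a scratch register, on which the gate always acts.

A \emph{unitary circuit} uses only operations of the first kind. It \emph{implements} a channel if that channel results from starting the extra qubits in $\ket{0}$, running the circuit, and then discarding everything except the output register. The completely depolarizing channel on $w$ qubits is $\mathcal{D}(X)=\tr(X)I/2^w$.

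Let $s$ be a space-constructible function that is at least logarithmic. A \emph{space-$s$ algorithm} is a deterministic transducer which uses $O(s)$ work space and maps each input to a general circuit with $O(s)$ qubits and $2^{O(s)}$ operations. The circuit is run on the all-zero state, and accepts if a final measurement of its first qubit gives $1$. The following conditions on the acceptance probability define classes of promise problems.
\[
\begin{array}{l|cccc}
 & \ \cls{EQSPACE}(s)\ & \ \cls{RQSPACE}(s)\ & \ \cls{coRQSPACE}(s)\ & \ \cls{BQSPACE}(s)\\ \hline
\text{yes-instances } & 1 & \ge 1/2 & 1 & \ge 2/3\\
\text{no-instances} & 0 & 0 & \le 1/2 & \le 1/3
\end{array}
\]
In the class $\cls{QMA_1SPACE}(s)$, some of the qubits initially hold a \emph{witness} state. On a yes-instance, some witness is accepted with probability $1$. On a no-instance, every witness is accepted with probability at most $1/2$. A subscript $\cls{U}$ restricts a class to unitary circuits. For logarithmic $s$, we write $\cls{EQL}$, $\cls{EQ_UL}$, $\cls{QMAL_1}$, and so on.

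\subsection{Basic facts}

Each construction below has a size parameter $N\ge2$. A quantity is \emph{polynomial} if it is $N^{O(1)}$, and to \emph{construct} an object is to compute it deterministically in $O(\log N)$ work space. A \emph{short} number is a fraction $i/2^j$ with $i$ an integer and with $|i|$ and $2^j$ polynomial. All matrices have polynomial dimensions.

Controlled versions of the gates in $\mathcal{G}$ may not be available. As in \cite{Tu26}, we avoid them by pairing each gate with its inverse.

\begin{definition}
A \emph{tame circuit} acts on $q=O(\log N)$ qubits and has polynomially many steps. Each step is either an explicitly listed signed permutation matrix of order $2^q$, or a \emph{paired gate} $G\otimes G^\dagger$, with $G\in\mathcal{G}$, which acts on some of the qubits and is controlled by zero or more of the others.
\end{definition}

Tame circuits are closed under taking adjoints and adding controls, and $H\otimes H$ is a paired gate.

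\begin{lemma}\label{lem:compile}
From a tame circuit, one can construct a unitary circuit over $\mathcal{G}$ of polynomial size that has the same action, using $O(q)$ extra qubits which start and end in $\ket0$.
\end{lemma}
\begin{proof}
For a permutation $\pi$, we write $\pi(i)$ into a second register with multiply controlled NOT gates, erase $i$ using the table of $\pi^{-1}$, and swap the registers. Signs are supplied by applying $H\cdot\mathrm{NOT}\cdot H$ to a flag qubit. For a paired gate, we use
\[
G\otimes G^\dagger=(I\otimes G^\dagger)\,\mathrm{SWAP}\,(I\otimes G)\,\mathrm{SWAP},
\]
and control only the two swaps. \qed
\end{proof}

\begin{definition}
Let $\alpha=2^j$, where $j$ is an integer and $|j|$ is polynomial. A matrix $A$ \emph{has weight $\alpha$} if we can construct a tame circuit whose matrix has $A/\alpha$ as its upper left corner. It has \emph{polynomial weight} if $\alpha$ can be taken to be short.
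\end{definition}

This is a block encoding \cite{LC19,GSLW19} with normalization $\alpha$ and error zero. Numbers are regarded as $1\times1$ matrices. When a family of matrices is said to have a certain weight, one algorithm constructs all the circuits, given the index. Bounds on weights are tacitly rounded up to powers of two. Note that a matrix of weight $\alpha$ has operator norm at most $\alpha$, but a bound on the norm does not by itself provide a circuit.

The next lemma contains the standard counter construction for products (see \cite{LW18,Ta22}) and the standard construction for linear combinations \cite{CW12}.

\begin{lemma}\label{lem:rules}
The following hold, for lists of polynomial length.
\begin{enumerate}
\item A constructible matrix with entries in $\{0,\pm1\}$ and at most one nonzero entry in each row and column has weight $1$.
\item If $A_1,\dots,A_r$ have weights $\alpha_1,\dots,\alpha_r$, then $A_r\cdots A_1$ has weight $\alpha_1\cdots\alpha_r$.
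\item Adjoints, constructible submatrices, direct sums, and tensor products with an identity matrix preserve weight $\alpha$. A matrix of weight $\alpha$ also has every larger weight.
\item If the $A_i$ have weight $\alpha$, and the $\gamma_i$ are constructible short numbers with $\sum_i|\gamma_i|\le\beta$ for a short power of two $\beta$, then $\sum_i\gamma_iA_i$ has weight $\alpha\beta$.
\item If all entries of an $m\times n$ matrix have weight $\alpha$, then the matrix has weight $O(mn\alpha)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Complete the matrix to a larger signed permutation matrix.

(2) Run the circuits in turn on one register. After the $i$th circuit, increment a counter if the register holds an index beyond the last row of $A_i$. The counter is long enough never to wrap around, so the part of the state in which it is zero has undergone exactly the required product.

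(3) For adjoints, reverse the circuit. For submatrices, use (1) and (2). For direct sums, control the $i$th circuit on the value $i$ of a new register, and reorder the basis; this also gives tensor products with $I$. To increase a weight, multiply repeatedly by $I/2$, which has weight $1$ because $1/2$ is a corner of $H\otimes H$.

(4) Choose $j=O(\log N)$ so that all the numbers $4^j|\gamma_i|/\beta$ are integers. Form a direct sum of $4^j$ blocks in which $\operatorname{sign}(\gamma_i)A_i$ occurs that many times, the other blocks being zero. Multiply it on the left by $2^{-j}(I\ \cdots\ I)$ and on the right by the adjoint of this matrix. Both have weight $1$, by $j$ applications of $H\otimes H$.

(5) Write the matrix as a sum of its entries times matrix units. \qed
\end{proof}

The algorithms in this lemma, and in those below, take the circuits of their arguments as input. Each enlarges the number of qubits by at most a constant factor and an additive $O(\log N)$. We nest them only to constant depth, so all our circuits remain tame and constructible. Lemma~\ref{lem:rules} will often be used without mention.

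Let $\mathsf{T}_j$ denote the Chebyshev polynomials. For a function $f=\sum_jf_j\mathsf{T}_j$ on $[-1,1]$, put $\|f\|=\sum_j|f_j|$. This norm is submultiplicative, since $2\mathsf{T}_i\mathsf{T}_j=\mathsf{T}_{i+j}+\mathsf{T}_{|i-j|}$. We need two further standard facts \cite{BCC+14,LC19}.

\begin{lemma}\label{lem:cheb}
Let $A$ have weight $1$.
\begin{enumerate}
\item The matrix $3A-4AA^\dagger A$ has weight $1$.
\item Suppose that $A$ is Hermitian, and that $f$ has polynomial degree and constructible short Chebyshev coefficients. Then $f(A)$ has weight $\beta$ for every short power of two $\beta\ge\|f\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $A=PUP'$, where $U$ is tame and $P,P'$ project onto the rows and columns of the corner. Put $R=2P-I$ and $R'=2P'-I$. Expanding gives $PUR'U^\dagger RUP'=4AA^\dagger A-3A$, which proves (1). For (2), we have $P=P'$. Define $U_0=I$ and $U_{j+1}=U^{(-1)^j}RU_j$. Then $PU_1P=A$ and $PU_{j+1}P=2A\,PU_jP-PU_{j-1}P$, so the corner of $U_j$ is $\mathsf{T}_j(A)$. Now apply Lemma~\ref{lem:rules}(4). \qed
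\end{proof}

%-----------------------------------------------------------------------------%
\section{Exact amplification of small matrices}
%-----------------------------------------------------------------------------%

In this section, we develop ways of showing that a matrix has small weight, that is, that a large multiple of it occurs exactly in a unitary circuit. The first rests on the fact, familiar from recurrence in quantum walks \cite{GVWW13}, that the probabilities of a first success at different times add up to at most one.

\begin{lemma}\label{lem:decay}
Let $A$ have weight $1$, and let $k\ge1$ be a polynomial power of four. Then $I-A^\dagger A$ has weight $1$, and the matrices
\[
F_k=A(I-A^\dagger A)^k,\qquad S_k=\sum_{i=0}^{k-1}A(I-A^\dagger A)^i
\]
have weights $1/\sqrt{k}$ and $\sqrt{k}$, respectively.
\end{lemma}
\begin{proof}
Write $A=PUP'$ as before. Apply $U$, flip a flag qubit if the register is outside the range of $P$, and apply $U^\dagger$ if the flag is set. The resulting circuit contains the blocks $PUP'=A$ and $P'U^\dagger(I-P)UP'=I-A^\dagger A$ in the same columns. Hence
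\[
\begin{pmatrix}A\\ I-A^\dagger A\end{pmatrix}
\]
has weight $1$. In particular, $I-A^\dagger A$ has weight $1$, and so does $I-AA^\dagger$ by symmetry.

Apply the displayed matrix $k$ times, each time to the last block produced, and then drop the last block. This shows that the column of $k$ blocks $A(I-A^\dagger A)^i$, $0\le i<k$, has weight $1$. Multiplying it by the row $k^{-1/2}(I\ \cdots\ I)$ gives $S_k/\sqrt{k}$. If we first multiply block $i$ by $(I-AA^\dagger)^{k-i}$, then every block becomes $F_k$, and the same row gives $\sqrt{k}F_k$. \qed
\end{proof}

\begin{lemma}\label{lem:root}
Let $A$ have polynomial weight, and let $\mu$ and $\delta\le1$ be short powers of two.
\begin{enumerate}
\item If $A^\dagger A$ has weight $\mu^2$, then $A$ has weight $2\mu$.
\item If $A^\dagger A-I$ has weight $\delta$, then $A$ has weight $O(1)$, and there is a matrix $\hat A$ of weight $1$ such that $A-\hat A$ has weight $O(\delta)$.
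\end{enumerate}
\end{lemma}
\begin{proof}
Let $\lambda\ge\mu$ be a short weight of $A$. Apply Lemma~\ref{lem:decay} to $A/\lambda$, with $k=(\lambda/\mu)^2$. Summing the geometric series gives
\begin{equation}\label{eq:split}
A=F+F'A^\dagger A,\qquad\text{where } F=\lambda F_k \text{ and } F'=S_k/\lambda.
\end{equation}
Here $F$ has weight $\mu$ and $F'$ has weight $1/\mu$. This proves (1).

For (2), take $\mu=1$ and write $A^\dagger A=I+\Delta$. Then $A=F+F'+F'\Delta$ has weight $O(1)$. The matrix $B=(F+F')/2$ has weight $1$, and $\Delta'=B-A/2=-F'\Delta/2$ has weight $\delta$. By Lemma~\ref{lem:cheb}, $\hat A=3B-4BB^\dagger B$ has weight $1$. Substitute $B=A/2+\Delta'$. The terms which do not involve $\Delta'$ add up to
\[
\tfrac32A-\tfrac12AA^\dagger A=A-\tfrac12A\Delta,
\]
and each of the other terms has weight $O(\delta)$. \qed
\end{proof}

Note that the weights in the conclusion do not depend on the initial weight $\lambda$, which affects only the size of the circuits. We will rely on this below, where $\lambda$ grows as the other error terms are made smaller.

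We next need polynomials that split a Hermitian matrix into its positive and negative parts. In the following lemma, $a^2$ and $d^2$ approximate these parts, and $b^2$ and $c^2$ play the role of the two spectral projections.

\begin{lemma}\label{lem:poly}
For every short power of two $\theta\le1$, we can construct real polynomials $a,b,c,d$ of polynomial degree, with short Chebyshev coefficients and norms $O(1/\theta)$, such that $d(x)=a(-x)$ and the polynomials
\[
e_1=a^2-d^2-x,\qquad e_2=b^2+c^2-1,\qquad e_3=d^2+xc^2
\]
satisfy $\|e_1\|=O(\theta^3)$, $\|e_2\|=O(\theta^3)$ and $\|e_3\|=O(\sqrt\theta)$.
\end{lemma}
\begin{proof}
Put $\nu(x)=\sqrt{x^2+\theta^2}$, and consider the functions
\[
a_*=\sqrt{(\nu+x)/2},\qquad b_*=a_*/\sqrt{\nu},\qquad d_*(x)=a_*(-x),\qquad c_*(x)=b_*(-x).
\]
They satisfy $a_*^2-d_*^2=x$, $b_*^2+c_*^2=1$ and $d_*^2+xc_*^2=\theta^2/(2\nu)$. We have $a_*'=a_*/(2\nu)$ and $b_*'=b_*(1-x/\nu)/(2\nu)$. So, on $[-1,1]$, all four functions are bounded by $2$, and their derivatives by $1/\theta$. The function $\theta^2/(2\nu)$ is bounded by $\theta$, and its derivative by $1$.

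We use Bernstein's argument for absolutely convergent Fourier series. Suppose that $|f|\le M$ and $|f'|\le M'$. Parseval's identity for $f(\cos\varphi)$ and for its derivative, followed by the Cauchy--Schwarz inequality, gives
\[
\sum_{j\le r}|f_j|\le M\sqrt{2(r+1)},\qquad \sum_{j>r}|f_j|\le M'\sqrt{2/r}.
\]
Taking $r=1$ shows that the four functions have norm $O(1/\theta)$. Taking $r=1/\theta$ shows that $\|\theta^2/(2\nu)\|=O(\sqrt\theta)$.

Let $a$ and $b$ be obtained by truncating the series of $a_*$ and $b_*$ at degree $\theta^{-10}$, and replacing each coefficient by a short number within $\theta^{14}$ of it. Put $d(x)=a(-x)$ and $c(x)=b(-x)$. Each polynomial is within $O(\theta^4)$ of the corresponding function in norm, so their squares are within $O(\theta^3)$ of each other. This gives the three bounds.

Finally, each coefficient is the integral of a function with polynomially bounded derivative. A Riemann sum with polynomially many terms is therefore accurate enough. Each term is needed to $O(\log N)$ bits, and can be evaluated by fixed-point arithmetic in $O(\log N)$ space. \qed
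\end{proof}

The next lemma is the heart of the proof. It is a form of the fact that a channel cannot increase the trace of the negative part of a matrix, written so that the decrease is a sum of squares. We denote the Frobenius norm by $\|\cdot\|_F$.

\begin{lemma}\label{lem:positive}
Let $\Phi_1,\dots,\Phi_T$ be channels on $n\times n$ matrices, where $\Phi_t$ has two Kraus operators $K_{t,1},K_{t,2}$ of weight $1$. Let $\theta$ and $a$ be as in Lemma~\ref{lem:poly}. Suppose that $X_0,\dots,X_T$ are Hermitian matrices of weight $1$, that $B$ has polynomial weight, and that
\[
R_0=X_0-BB^\dagger,\qquad R_t=X_t-\Phi_t(X_{t-1})\quad(1\le t\le T)
\]
have weight $\theta^3$. Then $X_\tau-a(X_\tau)^2$ has weight $O(n^5T\sqrt\theta)$ for every $\tau$. If $B=0$, then $X_\tau$ itself has weight $O(n^5T\sqrt\theta)$.
\end{lemma}
\begin{proof}
Write $a_t=a(X_t)$, and similarly $b_t,c_t,d_t$. These are Hermitian matrices of weight $O(1/\theta)$, by Lemma~\ref{lem:cheb}. The definition of $e_3$ gives
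\begin{equation}\label{eq:start}
\tr d_t^2=\tr e_3(X_t)-\tr(c_t^2X_t).
\end{equation}
For $t=0$, this says that
\begin{equation}\label{eq:zero}
\tr d_0^2+\|c_0B\|_F^2=\xi_0,\qquad\text{where }\xi_0=\tr e_3(X_0)-\tr(c_0^2R_0).
\end{equation}
For $t\ge1$, substitute
\[
X_t=R_t+\Phi_t\bigl(a_{t-1}^2-d_{t-1}^2-e_1(X_{t-1})\bigr)
\]
in Equation~(\ref{eq:start}). In the term $\tr(c_t^2\Phi_t(d_{t-1}^2))$, replace $c_t^2$ by $I-b_t^2+e_2(X_t)$. Since $\Phi_t$ preserves the trace, we obtain
\begin{equation}\label{eq:step}
\tr d_t^2+\sum_{i=1}^2\Bigl(\|c_tK_{t,i}a_{t-1}\|_F^2+\|b_tK_{t,i}d_{t-1}\|_F^2\Bigr)=\tr d_{t-1}^2+\xi_t,
\end{equation}
where
\[
\xi_t=\tr e_3(X_t)-\tr(c_t^2R_t)+\tr\bigl(c_t^2\,\Phi_t(e_1(X_{t-1}))\bigr)+\tr\bigl(e_2(X_t)\,\Phi_t(d_{t-1}^2)\bigr).
\]
The first of these traces has weight $O(n\sqrt\theta)$. Each of the others has weight $O(n\theta^{-2}\theta^3)$. Thus every $\xi_t$, including $\xi_0$, has weight $O(n\sqrt\theta)$.

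Let $v$ be the column vector listing the entries of $d_\tau$, of $c_0B$, and of all the matrices $c_tK_{t,i}a_{t-1}$ and $b_tK_{t,i}d_{t-1}$ with $1\le t\le\tau$. It has polynomial weight. Adding Equation~(\ref{eq:zero}) to Equations~(\ref{eq:step}) for $t\le\tau$, we get
\[
v^\dagger v=\xi_0+\dots+\xi_\tau,
\]
which has weight $O(nT\sqrt\theta)$. By Lemma~\ref{lem:root}(1), $v$ has weight $O(\sqrt{nT}\,\theta^{1/4})$, and so does every entry of $d_\tau$. Hence $d_\tau^2$ has weight $O(n^5T\sqrt\theta)$. The first claim follows, since
\[
X_\tau-a_\tau^2=-d_\tau^2-e_1(X_\tau).
\]
If $B=0$, then the matrices $-X_t$ also satisfy the hypotheses. So $a_\tau^2=d(-X_\tau)^2$ has weight $O(n^5T\sqrt\theta)$ as well, which proves the second claim. \qed
\end{proof}

%-----------------------------------------------------------------------------%
\section{Exact simulation of general circuits}\label{sec:main}
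%-----------------------------------------------------------------------------%

Let $\mathcal{C}$ be a general circuit with $w$ qubits and $T$ operations. We first add a constant number of dummy qubits, and apply $G^\dagger$ to them whenever $\mathcal{C}$ applies $G$. We also make the total number of qubits even. Starting the new qubits in $\ket0$ and discarding them at the end recovers the old $\mathcal{C}$ from the new one, and the old $\mathcal{D}$ from the new one. We may therefore assume that every gate of $\mathcal{C}$ is paired, and that $D=2^w$ is a power of four.

Each operation $\Phi_t$ of $\mathcal{C}$ now has two Kraus operators of weight $1$. They are a paired gate and zero, or $\ket0\bra0$ and $\ket1\bra1$, or $\ket0\bra0$ and $\ket0\bra1$, tensored with the identity. Put $\mathcal{C}_t=\Phi_t\circ\dots\circ\Phi_1$, and let $N\ge DT$. The \emph{coefficients} of a linear map $\Psi$ on $D\times D$ matrices are the numbers $\bra{j}\Psi(\ket{i}\bra{i'})\ket{j'}$.

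\begin{theorem}\label{thm:entries}
The coefficients of the channels $\mathcal{C}_t$ have polynomial weight.
\end{theorem}
\begin{proof}
Let $L_t$ be the $D^2\times D^2$ matrix of coefficients of $\Phi_t$, and define
\[
L=\sum_{t=1}^T\ket{t}\bra{t-1}\otimes L_t,\qquad Z=I-L.
\]
Each entry of $L_t$ is a sum of two products of an entry of a Kraus operator and the conjugate of another such entry. So $L$ and $Z$ have a common short weight $\lambda\ge1$. The block $(t,0)$ of $Z^{-1}=\sum_{j=0}^TL^j$ is $L_t\cdots L_1$. It therefore suffices to show that $Z^{-1}$ has polynomial weight.

The finite series already shows that $Z^{-1}$ has weight $2^r$, for a polynomial $r=O(T\log(2\lambda))$. This is the exact, exponentially weak simulation in the manner of \cite{YS10}.

Next, apply Lemma~\ref{lem:decay} to $Z/\lambda$, with a parameter $k$ to be chosen, and put
\[
E=(I-Z^\dagger Z/\lambda^2)^k,\qquad W=S_k^\dagger/\lambda.
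\]
Then $WZ=I-E$. The matrix $E$ has weight $1$, the matrix $W$ has polynomial weight, and $ZE=\lambda F_k$ has weight $\lambda/\sqrt{k}$.

We claim that $E$ has weight $1/2$ for a suitable polynomial $k$. Read any column of $E$ as a sequence $Y_0,\dots,Y_T$ of $D\times D$ matrices. The same column of $ZE$ consists of $Y_0$ and the matrices $Y_t-\Phi_t(Y_{t-1})$. Let
\[
X_t=\frac1\beta\begin{pmatrix}0&Y_t\\ Y_t^\dagger&0\end{pmatrix},
\]
where the power of two $\beta=O(D^2)$ is the factor from Lemma~\ref{lem:rules}(5). Then $X_t$ has weight $1$, while $X_0$ and $X_t-(\mathrm{id}\otimes\Phi_t)(X_{t-1})$ have weight $\lambda/\sqrt{k}$. Take $k=\lambda^2/\theta^6$, and apply Lemma~\ref{lem:positive} with $n=2D$ and $B=0$. It shows that every entry of $E$ has weight $O(D^7T\sqrt\theta)$. Hence $E$ has weight $O(D^{11}T^3\sqrt\theta)$. The implied constant is absolute, so a sufficiently small short $\theta$ proves the claim.

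We finish with Richardson iteration, which is used for error reduction in small space in \cite{AKM+20}, but we keep its remainder term. Iterating $Z^{-1}=W+EZ^{-1}$ gives
\[
Z^{-1}=\sum_{i=0}^{r-1}E^iW+E^rZ^{-1}.
\]
The sum has polynomial weight, and the last term has weight $2^{-r}\cdot2^r=1$. \qed
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\mathcal{C}$ be a general circuit with $w$ qubits and $T$ operations. Let $\epsilon<1$ be a power of two, and put $N=2^wT/\epsilon$. A deterministic algorithm using $O(\log N)$ space constructs from $\mathcal{C}$ and $\epsilon$ a unitary circuit over $\mathcal{G}$, with $O(\log N)$ qubits and $N^{O(1)}$ gates, which implements exactly the channel
\[
(1-\epsilon)\,\mathcal{C}+\epsilon\,\mathcal{D}.
\]
\end{theorem}
\begin{proof}
We first build a circuit whose channel differs from $\mathcal{C}$ by a map of small weight, and then a second circuit which makes up the difference.

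Let $\theta$ be a short power of two, to be chosen at the end. We call a matrix \emph{small} if it has weight at most $N^{c_1}\theta^{c_2}$, for positive constants $c_1,c_2$ that do not depend on the choice of $\theta$. Only a fixed number of such bounds occur, so we can choose $\theta$ to make all of them at most $1$.

\medskip\noindent\emph{The first circuit.}
Let $\omega=D^{-1}\sum_{i,i'}\ket{ii}\bra{i'i'}$ be the projection onto the maximally entangled state. Put $J_0=\omega$ and $J_t=(\mathrm{id}\otimes\mathcal{C}_t)(\omega)$. By Theorem~\ref{thm:entries}, these matrices have a common weight $\kappa$, which we take to be a short power of four, and which does not depend on $\theta$. Apply Lemma~\ref{lem:positive} to the channels $\mathrm{id}\otimes\Phi_t$, with $X_t=J_t/\kappa$ and $B=\omega/\sqrt\kappa$. All the $R_t$ are zero. We obtain a matrix $A=\sqrt\kappa\,a(X_T)$ of polynomial weight such that $J_T-AA^\dagger$ is small.

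For a matrix $V$ with $D$ columns, whose rows are indexed by pairs $(h,j)$ with $0\le j<D$, let $\Psi_V(X)$ be the partial trace of $VXV^\dagger$ over $h$. Its coefficients are
\begin{equation}\label{eq:coeff}
\bra{j}\Psi_V(\ket{i}\bra{i'})\ket{j'}=\bra{i'}V^\dagger\bigl(I\otimes\ket{j'}\bra{j}\bigr)V\ket{i}.
\end{equation}
Define a $D^3\times D$ matrix of polynomial weight by
\[
V_{(h,j),i}=\sqrt{D}\,A_{(i,j),h}.
\]
The coefficients of $\Psi_V$ are the entries of $DAA^\dagger$, and those of $\mathcal{C}$ are the corresponding entries of $DJ_T$. So the coefficients of $\mathcal{C}-\Psi_V$ are small. Summing Equation~(\ref{eq:coeff}) over $j=j'$, and using the fact that $\mathcal{C}$ preserves the trace, we see that $V^\dagger V-I$ is small. By Lemma~\ref{lem:root}(2), $V$ has weight $O(1)$, and there is a matrix $\hat V$ of weight $1$ such that $V-\hat V$ is small.

Let $U$ be the tame circuit with corner $\hat V$. Its first $D$ columns form an isometry
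\[
\bar V=\begin{pmatrix}\hat V\\ V_\perp\end{pmatrix}.
\]
The submatrix $V_\perp$ has weight $1$, and $V_\perp^\dagger V_\perp=I-\hat V^\dagger\hat V$ is small. So $V_\perp$ is small, by Lemma~\ref{lem:root}(1). After padding $V$ with zero rows, $\bar V-V$ is therefore small.

With its $w$ low-order qubits as the input and output register, $U$ implements the channel $\Psi=\Psi_{\bar V}$. The right-hand side of Equation~(\ref{eq:coeff}) is an entry of a product of three matrices, so replacing $V$ by $\bar V$ changes it by a small number, whatever the number of rows of $\bar V$. We conclude that
\[
\Gamma=\mathcal{C}-\Psi
\]
has small coefficients. As a difference of two channels, it satisfies $\tr\Gamma(X)=0$ and $\Gamma(X^\dagger)=\Gamma(X)^\dagger$.

\medskip\noindent\emph{The second circuit.}
Put $\sigma=1/\epsilon-1$, and define a $D^2\times D^2$ matrix $Q$ by
\[
\bra{i'j'}Q\ket{ij}=2D\sigma\,\bra{j}\Gamma(\ket{i}\bra{i'})\ket{j'}.
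\]
This matrix is Hermitian and small. We now fix $\theta$, so that $Q$ has weight $1$.

The second circuit holds its input $X$ in register 1, and prepares $\omega$ in registers 2 and 3. It then performs a Hadamard test with the circuit for $Q$ on registers 1 and 2. That is, it applies $H$ to a new control qubit, applies the circuit for $Q$ under that control with its extra qubits set to zero, and applies $H$ again. The value $0$ of the control qubit corresponds to the measurement operator $(2I+Q+Q^\dagger)/4=(I+Q)/2$. In that branch, the unnormalized state of register 3 is
\[
\tr_{12}\Bigl[\Bigl(\frac{I+Q}{2}\otimes I\Bigr)(X\otimes\omega)\Bigr]=\frac12\mathcal{D}(X)+\sigma\Gamma(X),
\]
as one checks on $X=\ket{i}\bra{i'}$. Its trace is $\tr(X)/2$, so the other branch has probability exactly $1/2$ on every input state. In the other branch, we swap register 3 with one half of a fresh copy of $\omega$. This is a controlled swap, and needs no measurement. With register 3 as its output, the circuit implements
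\[
\Psi'=\mathcal{D}+\sigma\Gamma.
\]

\noindent\emph{The combination.}
Apply $H$ to each of $\log_2(1/\epsilon)$ new qubits. Using controlled swaps, route the input to the second circuit if these qubits are all zero, and to the first otherwise. Run both circuits, and route the corresponding result to the output register. The channel implemented is
\[
(1-\epsilon)\Psi+\epsilon\Psi'=(1-\epsilon)(\Psi+\Gamma)+\epsilon\mathcal{D}=(1-\epsilon)\,\mathcal{C}+\epsilon\,\mathcal{D}.
\]
Lemma~\ref{lem:compile} converts the tame parts to the gate set $\mathcal{G}$. \qed
\end{proof}

\begin{corollary}\label{cor:majority}
From a general circuit with $w$ qubits and $T$ operations that accepts with probability $p$, one can construct in space $O(w+\log T)$ a unitary circuit with $O(w+\log T)$ qubits and $(2^wT)^{O(1)}$ gates that accepts with probability exactly $3p^2-2p^3$.
\end{corollary}
\begin{proof}
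Theorem~\ref{thm:main}, with $\epsilon=1/2$, gives a unitary circuit that accepts with probability $p'=(1+2p)/4$. One round of amplitude amplification \cite{BHMT02} uses this circuit, its inverse and two sign changes, and turns $p'$ into
\[
p'(3-4p')^2=(1+2p)(1-p)^2=1-3p^2+2p^3.
\]
Now negate the output qubit. \qed
\end{proof}

\begin{corollary}\label{cor:exact}
For every space-constructible $s$ that is at least logarithmic,
\[
\cls{EQSPACE}(s)=\cls{EQ_USPACE}(s).
\]
In particular, $\cls{EQL}=\cls{EQ_UL}$.
\end{corollary}
\begin{proof}
Compose the transducer of the given algorithm with that of Corollary~\ref{cor:majority}. The polynomial $3p^2-2p^3$ fixes both $0$ and $1$. \qed
\end{proof}

Note that this polynomial is increasing on $[0,1]$, fixes $1/2$, and moves the other interior points away from $1/2$. The same circuit therefore gives the equalities for bounded error \cite{FR21} and for one-sided error \cite{Tu26}.

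%-----------------------------------------------------------------------------%
\section{Verifiers with perfect completeness}
%-----------------------------------------------------------------------------%

A verifier accepts some witness with certainty precisely when its rejection operator is singular. To detect this without a witness, we would like to use a determinant as an amplitude. We cannot afford the determinant itself, but we can obtain it up to a scalar factor that is close to $1$ on no-instances. Such a factor does no harm on yes-instances, where the determinant is zero.

\begin{theorem}\label{thm:singular}
Let $A$ be an $n\times n$ matrix of weight $1$, and let $\gamma$ be a short power of two. We can construct a unitary circuit over $\mathcal{G}$, with $O(\log N)$ qubits and polynomially many gates, which accepts with probability $1$ if $A$ is singular, and with probability at most $1/2$ if all singular values of $A$ are at least $\gamma$.
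\end{theorem}
\begin{proof}
Put $E=(I-A^\dagger A)^k$, for a polynomial $k$ to be chosen. This positive semidefinite matrix has weight $1$. If $A$ is singular, then $\det(I-E)=0$. If all singular values of $A$ are at least $\gamma$, then the eigenvalues of $E$ are at most $e^{-k\gamma^2}$.

Let $u$ be the column vector of the entries of $E$, divided by a power of two $\beta=O(n^2)$, with $\beta\ge1$, so that it has weight $1$. For a polynomial power of four $l$, define
\[
g=(1-u^\dagger u)^l,\qquad Y=gE.
\]
By Lemma~\ref{lem:decay}, $g$ has weight $1$ and $gu$ has weight $1/\sqrt{l}$. Hence $Y$ has weight $O(n^4/\sqrt{l})$. Let $\delta$ be the power of two with $1/(4n)<\delta\le1/(2n)$, and fix $l$ so that $Y$ has weight $\delta^2$. This choice does not depend on $k$.

Write $\det(I-zY)=\sum_{j=0}^n\chi_jz^j$. We compute the $\chi_j$ by the formula underlying Berkowitz's algorithm \cite{Be84}. For $1\le h\le n$, let $Y_h$ be the submatrix of $Y$ on the indices greater than $h$. Let $p_h$ be the part of row $h$ to the right of the diagonal, and $q_h$ the part of column $h$ below it. Put $y_{h,1}=Y_{hh}$, and $y_{h,i}=p_hY_h^{i-2}q_h$ for $i\ge2$ (this is zero if $h=n$). Taking Schur complements one index at a time gives the identity of formal power series
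\[
\det(I-zY)=\prod_{h=1}^n\Bigl(1-\sum_{i\ge1}y_{h,i}z^i\Bigr).
\]
Substitute for $z$ the nilpotent shift matrix $S$ of order $n+1$, which has ones just below the diagonal. Each $y_{h,i}$ with $i\le n$ has weight $\delta^2$, so $M_h=\sum_{i=1}^ny_{h,i}S^i$ has weight $\delta$. By Lemma~\ref{lem:rules}(4),
\[
(1-\delta)(I-M_h)=(1-\delta)I-(1-\delta)\delta\cdot(M_h/\delta)
\]
has weight $1$, and so does the product of these $n$ matrices. The first column of the product consists of the numbers $(1-\delta)^n\chi_j$. Since $\chi_j$ is homogeneous of degree $j$ in $Y=gE$, and $(n+1)\delta\le1$, the real number
\[
y=\delta\sum_{j=0}^ng^{n-j}(1-\delta)^n\chi_j=\delta(1-\delta)^ng^n\det(I-E)
\]
has weight $1$.

If $A$ is singular, then $y=0$. Choose $k$ so that, in the other case of the promise, the eigenvalues of $E$ are at most $\eta=1/(2ln^2)$. In that case $u^\dagger u\le n\eta^2$, and we have
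\[
g^n\ge1-ln^2\eta^2\ge\tfrac12,\qquad \det(I-E)\ge1-n\eta\ge\tfrac12,\qquad (1-\delta)^n\ge\tfrac12.
\]
Thus $y\ge\delta/8$.

Finally, $(1-y^2)^r$ has weight $1$ for $r=64/\delta^2$, by Lemma~\ref{lem:decay}. Run its circuit on the all-zero state, and set the output qubit to $1$ if the result is all zero. The acceptance probability is $(1-y^2)^{2r}$. This equals $1$ in the first case, and is at most $e^{-2}$ in the second. \qed
\end{proof}

\begin{corollary}\label{cor:qma}
For every space-constructible $s$ that is at least logarithmic,
\[
\cls{QMA_1SPACE}(s)=\cls{coRQ_USPACE}(s).
\]
In particular, $\cls{QMAL_1}=\cls{Q_UMAL_1}=\cls{coRQL}=\cls{coRQ_UL}$.
\end{corollary}
\begin{proof}
Let $\mathcal{C}$ be the circuit of a verifier, prepared as in Section~\ref{sec:main}, and take $N=2^{O(s)}$. Let $M$ be the operator for which a witness $\rho$ is accepted with probability $\tr(M\rho)$. Each entry of $M$ is a sum of at most $D$ coefficients of $\mathcal{C}$. By Theorem~\ref{thm:entries}, $I-M$ has a short weight $\lambda$. The matrix $A=(I-M)/\lambda$ is singular on yes-instances. On no-instances, its eigenvalues are at least $1/(2\lambda)$. Theorem~\ref{thm:singular} now places the problem in $\cls{coRQ_USPACE}(s)$.

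The reverse inclusion holds because a verifier may ignore its witness. The classes $\cls{Q_UMAL_1}$ and $\cls{coRQL}$ both lie between $\cls{coRQ_UL}$ and $\cls{QMAL_1}$, by definition. \qed
\end{proof}

Taking complements gives $\cls{RQL}=\cls{coQ_UMAL_1}$, as asked in \cite{FR21}. Corollary~\ref{cor:qma} also strengthens the equality $\cls{QMAL_1}=\cls{Q_UMAL_1}$ of \cite{Tu26}. It shows, moreover, that the perfectly complete verifiers with few or unique witnesses studied by Apers et al.\ \cite{AEMM26} can do without a witness altogether.

%-----------------------------------------------------------------------------%
\section{Concluding remarks}
%-----------------------------------------------------------------------------%

Our simulations take time exponential in the space bound, like those of \cite{FR21,GRZ21,Tu26}. This is polynomial time in the logarithmic case. For larger space bounds, Zhandry \cite{Zh24} has shown that black-box transformations which remove measurements must pay heavily in either time or space. Our construction never inspects the entries of the simulated gates, and uses them only through paired calls.

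The following questions are left open.
\begin{enumerate}
\item Does Theorem~\ref{thm:main} hold with $\epsilon=0$? We do not know this even for acceptance probabilities, that is, with $p$ in place of $3p^2-2p^3$ in Corollary~\ref{cor:majority}.
\item The proof of Theorem~\ref{thm:entries} depends on the positivity of channels. Does the inverse of a matrix of polynomial weight still have polynomial weight if it is only promised to have polynomial norm?
\item Grewal and Rudolph \cite{GR26} recently proved that $\cls{QMA}$ has perfect completeness. Since $\cls{Q_UMAL}=\cls{BQL}$ \cite{FR21}, Corollary~\ref{cor:qma} shows that the logarithmic-space analogue is equivalent to $\cls{BQL}=\cls{coRQL}$. Does this equality hold?
\end{enumerate}

\end{document}
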